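\documentclass[11pt,twoside]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\n}{\mathcal{N}}
\newcommand{\x}{\mathcal{X}}
\newcommand{\y}{\mathcal{Y}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Rad}{\operatorname{Rad}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[On mean ergodic hypercyclic operators]{{\bf On mean ergodic hypercyclic operators in Banach spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

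\begin{abstract}
We determine how slowly the powers of a mixing operator can grow when the underlying Banach space is prescribed. Every separable infinite-dimensional space with the approximation property, or with nontrivial type, carries a mixing operator whose powers grow arbitrarily slowly and whose Ces\`aro means converge to zero in norm. On the other hand, there is a separable space on which no hypercyclic operator has polynomially bounded powers, so that none is Ces\`aro bounded. The increasing growth bounds which can be met by a mixing operator on every separable infinite-dimensional space are exactly the superpolynomial ones.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\x$ is a complex Banach space, $\B(\x)$ is the algebra of bounded operators on $\x$, and $\T$ is the unit circle. We write $\R(T)$, $\n(T)$ and $\sigma(T)$ for the range, kernel and spectrum of $T\in\B(\x)$, and $y\otimes f$ for the operator $x\mapsto f(x)y$. The operator $T$ is {\it Ces\`aro bounded} if the means
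$$M_n(T)=\frac1{n+1}\sum_{j=0}^nT^j$$
are bounded, and {\it mean ergodic} if they converge strongly. It is {\it hypercyclic} if it has a dense orbit, and {\it mixing} if for any nonempty open sets $U,V$ we have $T^nU\cap V\ne\emptyset$ for all large $n$. On a separable space, mixing operators are hypercyclic.

A hypercyclic operator is never power bounded. J. Bonet asked whether it can be Ces\`aro bounded, and Aleman and Suciu [AS] showed that it can, by means of a weighted shift on a Hilbert space. Mixing mean ergodic shifts on $\ell_p$ were then found in [BBMP]; see also [AAC], and [LL], where the question on uniform Kreiss boundedness left open in [AS] is answered. On $\ell_2$, the bounds for $\|T^n\|$ which are compatible with hypercyclicity have been completely described in [Ba].

In these works the space is chosen together with the operator. The basic existence theorem of the subject, due to Ansari [An] and Bernal-Gonz\'alez [Be], says that {\it every} separable infinite-dimensional Banach space carries a hypercyclic operator, and Grivaux [G] showed that it can be taken mixing. Their operators have Jordan chains of every length at the point $1$. Hence their powers outgrow every polynomial, and the Ces\`aro means of all orders are unbounded. Shifts are of no help on a general space: on the space of Argyros and Haydon [AH], every hypercyclic operator is a compact perturbation of a scalar and has one-point spectrum.

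This paper deals with Bonet's question on a prescribed space. There are two main results.

\smallskip
1) If $\x$ is separable, infinite-dimensional, and has the approximation property or nontrivial type, then for every sequence $w_n\to\infty$ there is a mixing operator $T\in\B(\x)$ with
\begin{equation}\label{intro}
\|T^n\|=O(w_n),\qquad \|M_n(T)\|=O(w_n/n).
\end{equation}

2) There is a separable infinite-dimensional space on which no hypercyclic operator has polynomially bounded powers.
\smallskip

Neither growth statement can be improved. In the first one, $\{w_n\}$ cannot be bounded. As for the second, every superpolynomial bound can be met on every space. The first result contrasts with the situation for chaotic and frequently hypercyclic operators, which need not exist on reflexive spaces with a basis [BMP], [Sh].

Section 2 contains preliminary material. The hypothesis actually used for 1) is that $\x$ contains uniformly complemented copies of $\ell_p^n$ for some $p\in\{1,2,\infty\}$. For spaces of nontrivial type, Banach lattices and $\mathcal L_\infty$-spaces this is classical. For spaces with the approximation property it follows from the solution of the cotype--cotype conjecture in the recent preprint [O], which is used nowhere else. We show that under this hypothesis it suffices to find a suitable compact perturbation of the identity on $\ell_1$, $\ell_2$ and $c_0$ (Proposition \ref{transfer}).

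That perturbation is constructed in Section 3, the core of the paper. To our knowledge, no hypercyclic compact perturbation of the identity with polynomially bounded powers was known before, even on a Hilbert space. We start from a semigroup defined by the Cauchy projection on a triangle. A removable singularity argument shows that its orbits can steer a quasinilpotent system to a given target, however slow the semigroup and however weak the coupling. We then approximate its generator by compact quasinilpotent operators, using fractional powers of a Volterra matrix, and couple infinitely many of these (Theorem \ref{lp}).

In Section 4 we deduce 1) (Theorem \ref{main} and Corollary \ref{AP}). We also prove an estimate of Katznelson--Tzafriri type, which shows that the perturbation can be neither $2$-summing nor in a Schatten class (Theorem \ref{obstruction}).

Section 5 gives the example in 2) (Theorem \ref{example}). It is a space on which every operator is a $2$-summing perturbation of a scalar, obtained by a two-sided version of Pisier's construction [P2], [P3]. Pisier's method has lately been applied to other questions about compact operators (see [W]). The space serves here as a tool, and we claim no priority for it, but we include the full construction.

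\section{Preliminaries and terminology}

\subsection{General considerations}
The letter $C$ denotes positive constants which may change from line to line. We shall use the following standard reformulation of mixing (see [BM]).

\begin{lemma}\label{mix}
Let $\mathcal M$ be the linear space of all $x\in\x$ for which there are null sequences $\{x_n\},\{x_n'\}$ with $T^nx_n\to x$ and $T^n(x+x_n')\to0$. If $\mathcal M$ is dense, then $T$ is mixing. If $T$ is mixing, then $\mathcal M=\x$, and $\lambda T$ is mixing for all $\lambda\in\T$.
\end{lemma}

\begin{proof}
If $x,y\in\mathcal M$, then $x+x_n'+y_n\to x$ and $T^n(x+x_n'+y_n)\to y$. Conversely, apply the definition of mixing to shrinking balls around $0$ and $x$. Finally, $\mathcal M$ is the same for $T$ and $\lambda T$.
\end{proof}

A suitable choice of weights in the construction of [An], [Be], [G] gives the next bound.

\begin{proposition}\label{superpoly}
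Let $w_n>0$ and $n^{-r}w_n\to\infty$ for every $r$. Then every separable infinite-dimensional Banach space carries a mixing operator $T$ with $\|T^n\|\le1+w_n$ for $n\ge1$.
\end{proposition}

\begin{proof}
Take a biorthogonal system $(x_k,f_k)_{k\ge1}$ such that the $x_k$ have norm one and span a dense subspace. Put $K=\sum_k\alpha_kx_k\otimes f_{k+1}$, with $\alpha_k\in(0,1]$ so small that
$$\|K^m\|\le\sum_{k\ge m}\alpha_k\|f_{k+1}\|\le2^{-m}\inf_{n\ge1}n^{-m}w_n,\qquad m\ge1.$$
The binomial formula gives the estimate for $T=I+K$. The map $\ell_1\to\x$, $e_k\mapsto x_k$, has dense range and intertwines $T$ with the sum of the identity and a weighted backward shift. The latter is mixing by [G], hence so is $T$.
\end{proof}

\subsection{A local assumption}\label{local}
Let $p\in\{1,2,\infty\}$. We say that $\x$ {\it contains uniformly complemented $\ell_p^n$'s} if there are operators $U_n:\ell_p^n\to\x$ and $V_n:\x\to\ell_p^n$, $n\ge1$, with uniformly bounded norms and $V_nU_n=I$. An infinite-dimensional space has this property for some $p$ in each of the following cases.

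(a) $\x$ has nontrivial type, for instance $\x$ is superreflexive. Nontrivial type is equivalent to $K$-convexity [P1], and one can take $p=2$ by [FT].

(b) $\x$ or $\x^*$ has no finite cotype. By [MP] that space contains $\ell_\infty^n$'s uniformly. One can take $p=\infty$, respectively $p=1$, by the injectivity of $\ell_\infty^n$ and the lifting property of $\ell_1^n$.

(c) $\x$ is a Banach lattice [JT].

(d) $\x$ has the approximation property. Indeed, the theorem of [O] states that a nonzero real Banach space with the approximation property is $K$-convex if and only if both it and its dual have finite cotype. Applied to the underlying real space of $\x$, it shows that (a) or (b) holds.

\subsection{A transfer principle}
From now on $\ell_p$ is taken over any countably infinite index set, and {\it for $p=\infty$ it stands for $c_0$}. The same convention applies to infinite direct sums. We denote by $\K$ the norm closure in $\B(\ell_p)$ of the matrices with finitely many nonzero entries. An operator is {\it approximable} if it is a norm limit of finite rank operators.

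\begin{proposition}\label{transfer}
Let $\x$ be separable and contain uniformly complemented $\ell_p^n$'s. Suppose that $S\in I+\K$ is mixing on $\ell_p$ and $\|S^n\|=o(w_n)$. Then there is a mixing $T\in\B(\x)$ such that $T-I$ is approximable and $\|T^n\|=O(w_n)$.
\end{proposition}

\begin{proof}
We first claim that there are numbers $1\le b_1\le b_2\le\dots$ with the following property. For {\it every} sequence of positive integers $\{d_j\}$ there are $u_j:\ell_p^{d_j}\to\x$ and $v_j:\x\to\ell_p^{d_j}$ such that
\begin{equation}\label{system}
v_iu_j=\delta_{ij}I,\qquad\|u_j\|,\|v_j\|\le b_j,\qquad\overline{\operatorname{span}}\bigcup_j\R(u_j)=\x.
\end{equation}
Let $\{\xi_j\}$ be dense in $\x$. Assume that $u_i,v_i$ have been chosen for $i<j$, and consider the projection $\Pi=\sum_{i<j}u_iv_i$. Take a unit vector $e\in\n(\Pi)$ with $(I-\Pi)\xi_j\in\C e$, and $e^*\in\x^*$ with $e^*(e)=1$, $e^*\Pi=0$, $\|e^*\|\le1+\|\Pi\|$. Put $\Pi'=\Pi+e\otimes e^*$ and $d=d_j-1$.

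The vectors $\Pi'U_ne_i$ lie in a fixed compact set. So for large $n$ there are distinct indices $i_1,\dots,i_{2d}$ for which they are as close to each other as we wish. Define $u:\ell_p^d\to\x$ by $ue_k=U_n(e_{i_{2k}}-e_{i_{2k-1}})$, and let $v$ consist of the coordinates $i_2,i_4,\dots,i_{2d}$ of $V_n$. Then $vu=I$, $\|u\|,\|v\|\le C$, and we may assume $\|v\Pi'u\|\le\frac12$. Set
$$u_j(a,\alpha)=(I-\Pi')ua+\alpha e,\qquad v_jx=\big((I-v\Pi'u)^{-1}v(I-\Pi')x,\ e^*(x)\big).$$
The norms of these maps are bounded in terms of $C$ and $b_1,\dots,b_{j-1}$ only, which proves the claim.

The operators $R_n=(S^n-I)/w_n$ form a null sequence in $\K$. To each unit vector $e_k$, Lemma \ref{mix} attaches four null sequences, namely $x_n$, $x_n'$, $S^nx_n-e_k$ and $S^n(e_k+x_n')$. Let $\pi_N$ be the projection onto the first $N$ coordinates. By compactness we can choose $0=N_0<N_1<\dots$ so that, for $j\ge1$,
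$$\|(I-\pi_{N_j})R_n\|,\quad\|R_n(I-\pi_{N_j})\|,\quad\|(I-\pi_{N_j})x\|\ \le\ 2^{-j}b_{j+1}^{-2}$$
for all $n$ and all terms $x$ of the sequences attached to $e_1,\dots,e_j$. Put $P_j=\pi_{N_j}-\pi_{N_{j-1}}$, identify $\R(P_j)$ with $\ell_p^{d_j}$, and take $u_j,v_j$ as in \eqref{system}.

The matrices $R$ with $\|R\|_*=\sum_{i,j}b_ib_j\|P_iRP_j\|<\infty$ form an algebra, and $\sup_n\|R_n\|_*<\infty$. The map $R\mapsto\widetilde R=\sum_{i,j}u_iP_iRP_jv_j$ is a homomorphism of this algebra into the approximable operators on $\x$, with $\|\widetilde R\|\le\|R\|_*$. Hence $T=I+w_1\widetilde R_1$ satisfies $T^n=I+w_n\widetilde R_n$, and $\|T^n\|=O(w_n)$.

The same algebra acts on the space $\mathcal E$ of all $x$ with $\sum_jb_j\|P_jx\|<\infty$. The map $Ux=\sum_ju_jP_jx$ is bounded from $\mathcal E$ to $\x$, and $TU=US$. By dominated convergence, all the sequences above tend to zero in $\mathcal E$. Thus every $Ue_k$ belongs to the space $\mathcal M$ of Lemma \ref{mix} for $T$. These vectors span a dense subspace, so $T$ is mixing.
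\end{proof}

\section{Quasinilpotent generators on $\ell_p$}

In this section we fix $p\in\{1,2,\infty\}$ and a function $w:[0,\infty)\to[1,\infty)$ tending to infinity. The {\it Schur norm} of a matrix is the supremum of its absolute row sums and column sums. It dominates the operator norm on $\ell_p$.

\subsection{A model semigroup}
Let $\Gamma$ be the positively oriented boundary of the triangle with vertices $-i,i,-1$, let $s$ denote arclength, and let $M_F$ be multiplication by $F$ on $L_2(\Gamma)$. It is classical (see [BK]) that
$$Pg(z)=\frac12g(z)-\frac1{2\pi i}\,{\rm p.v.}\!\int_\Gamma\frac{g(\zeta)}{\zeta-z}\,{\rm d}\zeta$$
is a bounded projection on $L_2(\Gamma)$ whose kernel is the closure of the polynomials in $\zeta$. Consequently
\begin{equation}\label{cauchy}
PM_\zeta P=PM_\zeta,\qquad\int_\Gamma Pg\,{\rm d}\zeta=\int_\Gamma g\,{\rm d}\zeta.
\end{equation}

Take a Whitney covering of the three open sides by segments $\Delta$. Thus the length $|\Delta|$ is comparable to the distance from $\Delta$ to the set of vertices, and the number of segments with length in $[r,2r]$ is bounded independently of $r$. Take smooth real functions $\psi_\Delta$, compactly supported in $\Delta$, with $\sum_\Delta\psi_\Delta^2=1$ and $|\psi_\Delta^{(r)}|\le C|\Delta|^{-r}$ for $r\le2$. Put
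$$\varphi_\nu=|\Delta|^{-1/2}\psi_\Delta e^{2\pi iks/|\Delta|},\qquad\nu=(\Delta,k),\quad k\in\Z.$$
By Parseval's formula, $\F g=\{(g,\varphi_\nu)\}_\nu$ is an isometry of $L_2(\Gamma)$ into $\ell_2$. Hence the map which sends an operator $G$ to the matrix $[G]=\F G\F^*$ is multiplicative. If $g$ is of class $C^2$ on each closed side, integration by parts gives
\begin{equation}\label{smooth}
|(g,\varphi_{\Delta,k})|\le C\|g\|_{C^2}|\Delta|^{1/2}(1+|k|)^{-2},\qquad\text{so}\quad\|\F g\|_{\ell_1}\le C\|g\|_{C^2}.
\end{equation}

\begin{lemma}\label{schur}
The matrices $[P]$, $[M_\zeta]$ and $[M_{e^{t\zeta}}]$, $t\ge0$, have uniformly bounded Schur norms.
\end{lemma}

\begin{proof}
Consider the entry in row $(\Delta,k)$ and column $(\Delta',l)$. For a multiplication operator it vanishes unless $\Delta$ meets $\Delta'$, and then the two lengths are comparable. On the vertical side $e^{t\zeta}$ is a unimodular multiple of $e^{its}$, so two integrations by parts bound the entry of $[M_{e^{t\zeta}}]$ by
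\begin{equation}\label{entry}
C\Big(1+\Big|k-l\frac{|\Delta|}{|\Delta'|}-\frac{t|\Delta|}{2\pi}\Big|\Big)^{-2}.
\end{equation}
On the other two sides $\operatorname{Re}\zeta\le-|\Delta|/C$ for $\zeta\in\Delta$. There the derivative of order $r\le2$ of $e^{t\zeta}$ is at most $t^re^{-t|\Delta|/C}\le C|\Delta|^{-r}$, and we get the bound \eqref{entry} with $t$ replaced by $0$. The latter bound also holds for $[M_\zeta]$ on all sides. This proves the assertion for the multiplication operators.

The compression of $P$ to one side is the compression of a Fourier multiplier on the line of modulus at most one. So if $\Delta,\Delta'$ lie on the same side and have comparable lengths, Plancherel's formula bounds the entry of $[P]$ by $C\int_{\mathbb R}|\widehat\varphi_{\Delta,k}\widehat\varphi_{\Delta',l}|$, hence by \eqref{entry} with $t=0$. For all other pairs we have $\dist(\Delta,\Delta')\ge C^{-1}\max(|\Delta|,|\Delta'|)$. Integrating by parts twice in each variable, we then bound the entry by
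$$C\frac{(|\Delta||\Delta'|)^{1/2}}{\max(|\Delta|,|\Delta'|)}(1+|k|)^{-2}(1+|l|)^{-2}.$$
Both bounds give bounded row and column sums.
\end{proof}

Let $A=[PM_\zeta]$, and let $c(z)=\sum_\nu c_\nu z_\nu$ with $c_\nu=\int_\Gamma\varphi_\nu\,{\rm d}\zeta$. By \eqref{smooth}, $\sum|c_\nu|<\infty$. By \eqref{cauchy}, $e^{tA}=I-[P]+[P][M_{e^{t\zeta}}]$. Hence $\{e^{tA}\}_{t\ge0}$ is bounded on $\ell_p$, and
\begin{equation}\label{orbit}
e^{tA}\F Pg=\F P(e^{t\zeta}g),\qquad c(\F Pg)=\int_\Gamma g\,{\rm d}\zeta,\qquad t\in\mathbb R.
\end{equation}

We now introduce a slowly varying weight. Choose finite sets $F_1\subset F_2\subset\dots$ exhausting the index set, such that
$$\sum_{\mu\in F_n,\ \nu\notin F_{n+1}}(|A_{\mu\nu}|+|A_{\nu\mu}|)+\sum_{\nu\notin F_{n+1}}|c_\nu|\le2^{-n},$$
and let $h_\nu=\min\{n:\nu\in F_n\}$. Then
\begin{equation}\label{height}
\sum_\nu h_\nu|c_\nu|<\infty,\qquad\big\{(1+|h_\mu-h_\nu|)^2A_{\mu\nu}\big\}\ \text{has finite Schur norm}.
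\end{equation}
Choose an increasing unbounded function $\rho:[1,\infty)\to[1,\infty)$ such that $\rho(t)/t$ is nonincreasing and $\rho(1+t)=o(w(t))$. Let $Z$ be the space of all $z$ with $\{z_\nu/\rho(h_\nu)\}\in\ell_p$, with the corresponding norm. It is isometric to $\ell_p$ and contains $\ell_1$.

\begin{lemma}\label{weight}
$A$ and $c$ are bounded on $Z$. There is $C\ge1$ such that $\|e^{tA}\|_{\B(Z)}\le\beta(t):=C\rho(1+t)$ for $t\ge0$.
\end{lemma}

\begin{proof}
We have $\rho(h_\nu)\le\rho(1)h_\nu$ and $\rho(h_\nu)/\rho(h_\mu)\le1+|h_\mu-h_\nu|$, so boundedness follows from \eqref{height}. For $N\ge1$ write $\rho=\rho_1\rho_2$, where $\rho_1(h)=\rho(\min(h,N))$. Then $1\le\rho_1\le\rho(N)$ and $|\rho_2(h)/\rho_2(h')-1|\le|h-h'|/N$. By \eqref{height}, the matrix $A_N=\{A_{\mu\nu}\rho_2(h_\nu)/\rho_2(h_\mu)\}$ satisfies $\|A_N-A\|\le C/N$ on $\ell_p$. As $e^{tA}$ is bounded on $\ell_p$, the usual perturbation estimate gives
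$$\|e^{tA}\|_{\B(Z)}\le\rho(N)\|e^{tA_N}\|_{\B(\ell_p)}\le C\rho(N)e^{Ct/N}.$$
Take $N=1+t$.
\end{proof}

The following lemma is the source of mixing. It is essential that $\varepsilon$ and $\eta$ may be arbitrarily small.

\begin{lemma}\label{steer}
Let $K$ be a quasinilpotent operator on a Banach space $\y$, and let $y\in\y$ satisfy $\int_0^\infty\|e^{rK}y\|\,{\rm d}r<\infty$. Given $\varepsilon,\eta,\delta>0$, there is a continuous function $z:[0,\infty)\to Z$ such that, for all large $t$,
$$\|z(t)\|<\delta,\quad\|e^{\varepsilon tA}z(t)\|<\delta,\quad\Big\|\eta\int_0^tc\big(e^{\varepsilon rA}z(t)\big)e^{(t-r)K}y\,{\rm d}r-y\Big\|<\delta.$$
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the space of smooth functions with compact support in the open vertical side. For $g\in\mathcal D$ put
$$z(t)=\F P(e^{-\varepsilon t\zeta}g),\qquad Lg=\eta\int_0^\infty\Big(\int_\Gamma e^{-\varepsilon r\zeta}g\,{\rm d}\zeta\Big)e^{rK}y\,{\rm d}r.$$
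The support of $g$ meets finitely many segments, so $\F(e^{-\varepsilon t\zeta}g)$ is bounded in $\ell_1$, as in \eqref{entry}. By Lemma \ref{schur}, so is $z(t)$. Each coordinate of $z(t)$ tends to zero by the Riemann--Lebesgue lemma. Since $\rho(h_\nu)\to\infty$, it follows that $z(t)\to0$ in $Z$. By \eqref{orbit}, $e^{\varepsilon tA}z(t)=\F Pg$, and the integral term in the statement tends to $Lg$. So it suffices to show that $(0,y)$ lies in the closure of $\{(\F Pg,Lg):g\in\mathcal D\}$ in $Z\oplus\y$.

Suppose that $\psi\in Z^*$ and $\phi\in\y^*$ satisfy $\psi(\F Pg)=\phi(Lg)$ for $g\in\mathcal D$. We must prove that $\phi(y)=0$. We have $\phi(Lg)=\int_\Gamma gu\,{\rm d}\zeta$, where
$$u(\lambda)=\eta\int_0^\infty e^{-\varepsilon r\lambda}\phi(e^{rK}y)\,{\rm d}r.$$
This function is continuous for $\operatorname{Re}\lambda\ge0$. It extends analytically to $\C\setminus\{0\}$ as $\eta\phi((\varepsilon\lambda-K)^{-1}y)$.

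Let $k_\lambda(\zeta)=(2\pi i(\zeta-\lambda))^{-1}$ and $v(\lambda)=\psi(\F Pk_\lambda)$. By \eqref{smooth} and Lemma \ref{schur}, $v$ is analytic off $\Gamma$. It vanishes outside the triangle, because there $Pk_\lambda=0$. If $\theta\in\mathcal D$ equals $1$ near $0$, then
$$v(\lambda)=\frac1{2\pi i}\int_\Gamma\frac{\theta(\zeta)u(\zeta)}{\zeta-\lambda}\,{\rm d}\zeta+\psi\big(\F P((1-\theta)k_\lambda)\big),$$
and the last term is analytic near $0$. For small $\lambda$ with $\operatorname{Re}\lambda<0$ we have $v(\lambda)=v(\lambda)-v(-\bar\lambda)$. This is the Poisson integral of $\theta u$ plus a continuous function which vanishes on the imaginary axis. Thus, near $0$, the function $v$ has continuous boundary values $u$ from the left. By Morera's theorem the singularity of $u$ at $0$ is removable. Liouville's theorem gives $u=0$, and therefore $\eta\phi(y)=\lim_{\lambda\to\infty}\varepsilon\lambda u(\lambda)=0$.
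\end{proof}

\subsection{A Volterra matrix}
For $k\in\Z$ let
$$d_k=\frac1{i\pi(2k+1)},\qquad x_k=|d_k|^{\frac12+\frac1p},\qquad f_k=|d_k|^{\frac32-\frac1p}.$$
Let $D=\operatorname{diag}(d_k)$ and $Q=D+2x\otimes f$. Then $Q\in\K$. For $p=2$ it is unitarily equivalent to the classical Volterra operator. Put
$$\Sigma=\{\lambda:\ 0<|\lambda|<1,\ |\arg\lambda|<3\pi/4\}.$$
Suppose that $F:\C\setminus(-\infty,0]\to\B(\ell_p^d)$ is analytic, and $F(\lambda)=O(|\lambda|^\alpha)$ at the origin for some $\alpha>0$. We define an operator on $\ell_p^d\otimes\ell_p=\ell_p(\Z;\ell_p^d)$ by
$$F(Q)=\frac1{2\pi i}\int_{\partial\Sigma}F(\lambda)\otimes(\lambda-Q)^{-1}\,{\rm d}\lambda.$$
By the resolvent estimate below, this is the usual multiplicative calculus of a sectorial operator [Ha]. Inequality \eqref{calculus} is in the spirit of Dore's theorem [Do].

\begin{lemma}\label{volterra}
$Q$ is quasinilpotent with dense range, and $\|(\lambda-Q)^{-1}\|\le C/|\lambda|$ for $|\arg\lambda|\ge3\pi/4$. Moreover, with $C$ independent of $d$ and $F$,
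\begin{equation}\label{calculus}
\|F(Q)\|\le C\sup_\Sigma\|F\|.
\end{equation}
\end{lemma}

\begin{proof}
For $\lambda\notin\sigma(D)$ let $x_\lambda=(\lambda-D)^{-1}x$ and $f_\lambda=f(\lambda-D)^{-1}$. Pairing the indices $k$ and $-k-1$ we get
$$1-2f(x_\lambda)=1-\sum_{k\ge0}\frac{4\lambda}{1+\pi^2(2k+1)^2\lambda^2}=1-\tanh\frac1{2\lambda}=\frac2{1+e^{1/\lambda}}\ne0.$$
Hence
\begin{equation}\label{resolvent}
(\lambda-Q)^{-1}=(\lambda-D)^{-1}+(1+e^{1/\lambda})\,x_\lambda\otimes f_\lambda.
\end{equation}
If $Qy=d_ky$, the $k$-th coordinate gives $f(y)=0$. Then $y\in\C e_k$, and so $y=0$. Since $Q$ is compact, it is quasinilpotent. A functional which annihilates $\R(Q)$ is a multiple of $\{f_k/d_k\}$. This sequence is not in the dual of $\ell_p$, so $\R(Q)$ is dense.

For $|\arg\lambda|\ge3\pi/4$ we have $|1+e^{1/\lambda}|\le2$ and $|\lambda|+|d_k|\le C|\lambda-d_k|$. Splitting the indices at $|d_k|=|\lambda|$ gives $\|x_\lambda\|,\|f_\lambda\|\le C|\lambda|^{-1/2}$, and the resolvent estimate follows.

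Let $\sup_\Sigma\|F\|=1$. The first term of \eqref{resolvent} contributes to $F(Q)$ the block diagonal contraction $\operatorname{diag}(F(d_k))$. The second term contributes an operator of norm at most $C$ on the circular arc. On the two radii it contributes a block matrix whose $(k,l)$ entry has norm at most
$$Cx_kf_l\int_0^\infty\frac{{\rm d}r}{(r+|d_k|)(r+|d_l|)}\le C|d_k|^{\frac1p}|d_l|^{1-\frac1p}m_{kl},$$
where $m_{kl}=\min(|d_k/d_l|,|d_l/d_k|)^{1/4}$. Since $\sup_l\sum_k|d_k|m_{kl}<\infty$, H\"older's inequality shows that this majorant is bounded on $\ell_p$.
\end{proof}

For $0<\alpha<1$ the operator $Q^\alpha=\frac1{2\pi i}\int_{\partial\Sigma}\lambda^{\alpha-1}Q(\lambda-Q)^{-1}{\rm d}\lambda$ is a norm limit of polynomials in $Q$ without constant term. So it belongs to $\K$ and is quasinilpotent. It has dense range, since $Q=Q^\alpha Q^{1-\alpha}$. By \eqref{calculus}, $\|Q^\alpha\|\le C$ and $\|Q^\alpha Q-Q\|\to0$ as $\alpha\to0$. Therefore
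\begin{equation}\label{strong}
Q^\alpha\to I\quad\text{strongly as }\alpha\to0.
\end{equation}

\subsection{Quasinilpotent approximation}
That operators with large spectrum can be limits of nilpotents is a well known phenomenon [He]. We need an approximation of $A$ which retains the bound $\beta(t)$ for all times.

\begin{proposition}\label{approx}
There is a constant $C_0$ with the following property. Given a compact set $\mathcal C\subset Z$ and $\tau,\delta>0$, there are $B\in\K$, a contraction $J:Z\to\ell_p$ and a finitely supported functional $b$ on $\ell_p$, $\|b\|\le\|c\|$, such that:\\
(i) $B$ is quasinilpotent with dense range, and $e^{\zeta B}$ is bounded in some sector $|\arg\zeta|\le\vartheta$, $\vartheta>0$;\\
(ii) $\|B\|\le C_0$ and $\|e^{tB}\|\le C_0\beta(t)$ for all $t\ge0$;\\
(iii) for $z\in\mathcal C$ and $0\le t\le\tau$,
$$\|e^{tB}Jz\|\le\|e^{tA}z\|+\delta,\qquad|b(e^{tB}Jz)-c(e^{tA}z)|\le\delta.$$
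\end{proposition}

\begin{proof}
We first replace $A$ by a finite matrix. For $N\ge1$ let
$$\chi(h)=(1-h/N^2)_+,\qquad\theta_j(h)=(1-|h/N-j|)_+,\quad j\ge0,$$
and let these functions act on $Z$ as diagonal operators, with $h=h_\nu$. The map $Uz=\{\theta_jz\}_j$ into $\ell_p(Z)$ satisfies $\frac12\|z\|\le\|Uz\|\le\|z\|$. Put $\widetilde A=\bigoplus_j\chi(jN)A$, so that $\|e^{t\widetilde A}\|\le\beta(t)$. We have
$$\sum_j|\theta_j(h)\chi(h)-\chi(jN)\theta_j(h')|\le\frac{1+2|h-h'|}N.$$
Together with \eqref{height} this gives $\|U\chi A-\widetilde AU\|\le C/N$. By Duhamel's formula,
$$\|e^{t\chi A}\|\le2\beta(t)+Cte^{t\|A\|}/N.$$

Given $\sigma\in(0,1)$, choose $t_1>0$ with $3\beta(t_1)e^{-\sigma t_1}\le\frac12$. For large $N$ we have $\|e^{t\chi A}\|\le3\beta(t)$ on $[0,t_1]$. Let $\pi$ be the projection onto the finitely many coordinates with $h_\nu\le N^2$. Let $A'$ be the restriction of $\chi A-\sigma I$ to the invariant subspace $\R(\pi)$, which we identify with $\ell_p^d$. Then $\|e^{t_1A'}\|\le\frac12$. Hence $\sigma(A')$ lies in the open left half-plane, and
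\begin{equation}\label{finite}
\|A'\|\le\|A\|+1,\qquad\|e^{tA'}\|\le3\beta(t)\quad\text{for all }t\ge0.
\end{equation}
As $N\to\infty$, $\chi A\to A$ and $\pi\to I$ strongly. Taking first $\sigma$ small and then $N$ large, we make $e^{tA'}\pi z$ as close to $e^{tA}z$ as we wish, uniformly for $z\in\mathcal C$ and $t\le\tau$.

Now put $B=A'\otimes Q^\alpha$, $Jz=\pi z\otimes e_0$ and $b=(c|_{\R(\pi)})\otimes e_0^*$. Then $B\in\K$ is quasinilpotent with dense range, and $\|B\|\le C$. In view of the location of $\sigma(A')$, there is $\vartheta>0$ such that $\|e^{\zeta A'}-e^{|\zeta|A'}\|\le1$ for $|\arg\zeta|\le2\vartheta$. Let $\alpha\pi\le\vartheta$ and apply \eqref{calculus} to $F(\lambda)=e^{\zeta\lambda^\alpha A'}-I$. We obtain
$$\|e^{\zeta B}\|\le C\sup_{0\le t\le|\zeta|}\|e^{tA'}\|,\qquad|\arg\zeta|\le\vartheta,$$
with an absolute constant. This proves (i) and, by \eqref{finite}, also (ii). Finally, by \eqref{strong}, $e^{tB}Jz\to e^{tA'}\pi z\otimes e_0$ as $\alpha\to0$, uniformly for $z\in\mathcal C$ and $t\le\tau$. This gives (iii).
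\end{proof}

\subsection{The mixing semigroup}

\begin{theorem}\label{lp}
There is $K\in\K$ such that $e^K$ is mixing on $\ell_p$ and $\|e^{tK}\|\le1+w(t)$ for $t\ge0$.
\end{theorem}

\begin{proof}
Since $\beta=o(w)$ and $w\ge1$, we can fix $\varepsilon_j\in(0,2^{-j})$, $j\ge1$, with
\begin{equation}\label{eps}
\min\{e^{C_0\varepsilon_jt}-1,\ 1+C_0\beta(t)\}\le2^{-j-1}w(t),\qquad t\ge0.
\end{equation}
Fix also pairwise disjoint infinite sets $\mathcal J_{m,l}\subset\{m+1,m+2,\dots\}$, $m,l\ge1$. Let $E_1,E_2,\dots$ be copies of $\ell_p$, and $\y_j=E_1\oplus_p\dots\oplus_pE_j$. We shall define $K_1=\varepsilon_1B_1$ and, inductively,
$$K_j=\begin{pmatrix}K_{j-1}&\eta_j\,y_j\otimes b_j\\0&\varepsilon_jB_j\end{pmatrix}\quad\text{on }\y_j=\y_{j-1}\oplus_pE_j,$$
where $y_j\in\y_{j-1}$, and $B_j,J_j,b_j$ come from Proposition \ref{approx}.

Any $K_m$ of this form is quasinilpotent and has dense range. Each diagonal block generates a bounded analytic semigroup. So there is $\varphi>\pi/2$ such that $\|(\lambda-K_m)^{-1}\|=O(|\lambda|^{-m})$ as $\lambda\to0$ with $|\arg\lambda|\le\varphi$. Cauchy's formula on the boundary of $\{|\lambda|<1,\ |\arg\lambda|>\varphi\}$ then yields
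\begin{equation}\label{decay}
\|e^{tK_m}K_m^{m+1}\|=O(t^{-2}),\qquad t\to\infty.
\end{equation}

As soon as $K_m$ has been defined, we make the following choices. Fix a sequence $\{y_{m,l}\}_l$ in $\R(K_m^{m+1})$ which is dense in $\y_m$. For all $l$ and all $j\in\mathcal J_{m,l}$ put $y_j=y_{m,l}$, and take $\eta_j>0$ so small that $\eta_j\|c\|\|y_j\|\le2^{-j}$ and
\begin{equation}\label{eta}
\eta_j\|c\|C_0\beta(t)\int_0^\infty\|e^{rK_m}y_j\|\,{\rm d}r\le2^{-j-1}w(t),\qquad t\ge0.
\end{equation}
Apply Lemma \ref{steer} to $K_m,y_j,\varepsilon_j,\eta_j$ and $\delta=1/j$. We obtain a function $z_j$ whose three estimates hold for $t\ge t_j$. We may assume that $t_j$ increases to infinity along $\mathcal J_{m,l}$. Note that none of these choices depends on the blocks $B_i$ with $i>m$.

We can now define the $j$-th block. If $j$ lies in none of the sets $\mathcal J_{m,l}$, take $y_j=0$, $\eta_j=0$ and any $B_j$ given by Proposition \ref{approx}. If $j\in\mathcal J_{m,l}$, let $j'$ be its successor in that set. Since $m<j$, the number $t_{j'}$ is already known. Apply Proposition \ref{approx} with $\mathcal C=z_j([t_j,t_{j'}])$, $\tau=t_{j'}$ and a small $\delta$. For $e\in E_j$ we have
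\begin{equation}\label{duhamel}
e^{tK_j}e=\eta_j\int_0^tb_j(e^{\varepsilon_jrB_j}e)\,e^{(t-r)K_m}y_j\,{\rm d}r+e^{\varepsilon_jtB_j}e.
\end{equation}
Hence, if $\delta$ is small enough,
\begin{equation}\label{hit}
\|J_jz_j(t)\|<\frac1j,\qquad\|e^{tK_j}J_jz_j(t)-y_{m,l}\|<\frac3j,\qquad t_j\le t\le t_{j'}.
\end{equation}
This completes the induction.

Extend each $K_j$ by zero to the $\ell_p$-sum of all the $E_i$, and put $K_0=0$. Then $K_j$ converges in norm to some $K\in\K$ which agrees with $K_j$ on $\y_j$. The operator $e^{tK_j}-e^{tK_{j-1}}$ vanishes on $E_i$ for $i\ne j$. By \eqref{duhamel}, \eqref{eps} and \eqref{eta}, its norm is at most $2^{-j}w(t)$. Summing over $j$ gives $\|e^{tK}-I\|\le w(t)$.

The vectors $y_{m,l}$ are dense, and $e^{nK}y_{m,l}\to0$ by \eqref{decay}. The intervals $[t_j,t_{j'}]$, $j\in\mathcal J_{m,l}$, cover a half-line. So \eqref{hit} provides a null sequence $\{x_n\}$ with $e^{nK}x_n\to y_{m,l}$. By Lemma \ref{mix}, $e^K$ is mixing.
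\end{proof}

\section{Growth restrictions for hypercyclic operators}

\subsection{The existence theorem}

\begin{theorem}\label{main}
Let $\x$ be separable and contain uniformly complemented $\ell_p^n$'s for some $p\in\{1,2,\infty\}$. Let $w_n>0$ and $w_n\to\infty$. Then there is an approximable quasinilpotent $K\in\B(\x)$ such that $T=I+K$ is mixing and $\|T^n\|=O(w_n)$. For every $\lambda\in\T\setminus\{1\}$ the operator $\lambda T$ is mixing and
$$\|M_n(\lambda T)\|=O(w_n/n).$$
\end{theorem}

\begin{proof}
Apply Theorem \ref{lp} to a function $w$ with $w(n)=o(w_n)$, and then Proposition \ref{transfer}. The adjoint of a hypercyclic operator has no eigenvalues [BM], so the compact operator $K=T-I$ is quasinilpotent. The last assertion follows from Lemma \ref{mix} and the identity $(n+1)M_n(\lambda T)=(I-\lambda T)^{-1}(I-(\lambda T)^{n+1})$.
\end{proof}

By Subsection \ref{local} we obtain the first result announced in the introduction.

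\begin{corollary}\label{AP}
Let $\x$ be separable and infinite-dimensional. Suppose that $\x$ has the approximation property, or has nontrivial type, or is a Banach lattice. Then for every $w_n\to\infty$ there is a mixing operator on $\x$ satisfying \eqref{intro}. In particular, $\x$ carries a mixing operator whose Ces\`aro means converge to zero in norm.
\end{corollary}

This covers every space with a Schauder basis. The Argyros--Haydon space and Ferenczi's uniformly convex hereditarily indecomposable space [F] are covered by (b) and (a), without appeal to [O].

\begin{remark}{\rm
The value $\lambda=1$ has to be excluded in Theorem \ref{main}. Indeed, $I-M_n(T)$ is approximable. So if $M_n(T)\to0$, even strongly, then $\x$ has the bounded approximation property, and there are superreflexive spaces without it.}
\end{remark}

This leaves the following problem, which we have not settled.
\smallskip

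{\it Question.} Does every infinite-dimensional space with a basis carry a hypercyclic operator which is uniformly Kreiss bounded, that is, $\sup_{n,\,\lambda\in\T}\|M_n(\lambda T)\|<\infty$?

\subsection{An obstruction}
Recall that $K$ is {\it $2$-summing} if $\sum\|Kx_k\|^2\le C$ for all finite families such that $\|\sum a_kx_k\|\le|a|$ for all $a$. Here and below $|a|$ is the Euclidean norm. The estimate in the next theorem is a quantitative relative of the Katznelson--Tzafriri theorem [KT]. Entire functions associated with the orbits of $I+K$ were used for a different purpose in [Sh].

\begin{theorem}\label{obstruction}
Let $T=\lambda I+K$ be hypercyclic, where $K$ is $2$-summing, or $\x$ is a Hilbert space and $K$ belongs to a Schatten class $S_q$, $q<\infty$. Then there is $\delta>0$ such that
\begin{equation}\label{KT}
\|T^nK^k\|\le C_k\,n^{-\delta k}\max_{0\le j\le2n}\|T^j\|,\qquad n,k\ge1.
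\end{equation}
Consequently, the powers of $T$ are not polynomially bounded. If $T$ is mixing, then $n^{-r}\max_{j\le n}\|T^j\|\to\infty$ for every $r$.
\end{theorem}

\begin{proof}
In both cases $K=UV$, where $V$ maps into a Hilbert space and $N=VU\in S_q$. In the first case this holds with $q=2$, by Pietsch's factorization theorem [DJT]. As $K^2$ is compact and $T^*$ has no eigenvalues, $K$ and $N$ are quasinilpotent. Then $|\lambda|=1$, since otherwise all nonzero orbits would tend to $0$ or to $\infty$. For the proof of \eqref{KT} we may take $\lambda=1$.

Carleman's inequality [DS, XI.9] gives $\|(I-zN)^{-1}\|\le C\exp(C|z|^q)$. By Cauchy's estimates, $\|K^m\|\le C^mm^{-m/q}$. The same bound holds for $A=\log(I+K)$, because $A=KG$ with $G$ invertible and commuting with $K$. Thus, with $\delta=1/(q+1)$,
$$\|A^m\||z|^m/m!\le\big(C|z|m^{-1/(1-\delta)}\big)^m.$$
So there is $d\le Cn^{1-\delta}$ such that the Taylor polynomial $P_d$ of degree $d$ of $e^{zA}$ satisfies $\|e^{zA}-P_d(z)\|\le1$ for $|z|\le2n$. By Cauchy's estimate, $\|A^ke^{nA}-P_d^{(k)}(n)\|\le k!\,n^{-k}$. Bernstein's inequality at the midpoint of $[0,2n]$ gives
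$$\|P_d^{(k)}(n)\|\le C_k(d/n)^k\sup_{[0,2n]}\|P_d\|\le C_kn^{-\delta k}\max_{0\le j\le2n}\|T^j\|,$$
and \eqref{KT} follows.

The operator $K^k$ has dense range and commutes with $T$, so it maps a dense orbit onto a dense orbit. Hence $\{T^nK^k\}_n$ is unbounded for every $k$, and \eqref{KT} excludes polynomial growth. If $T$ is mixing, take $y$ with $K^ky\ne0$ and a null sequence $\{x_n\}$ with $T^nx_n\to y$. It follows that $\|T^nK^k\|\to\infty$, and \eqref{KT} gives the last assertion.
\end{proof}

In particular, on a Hilbert space the compact operator in Theorem \ref{main} belongs to no Schatten class when $w_n$ grows at most polynomially.

\section{A space without Ces\`aro bounded hypercyclic operators}

In the first two subsections all spaces are finite-dimensional, $L_q=L_q(\Omega)$ for some finite set $\Omega$ with the uniform probability, and $C$ is an absolute constant.

\subsection{Finite-dimensional tools}
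Let $\{\epsilon_k\}$ be the coordinates on a cube $\{-1,1\}^m$, and let $\Rad$ be the projection onto the {\it Rademacher sums} $\sum\epsilon_kx_k$. For $f_1,\dots,f_m\in E^*$ put $\omega(f)=\sup_{\|x\|\le1}(\sum|f_k(x)|^2)^{1/2}$. Let $g(E)$ be the least constant such that, for all finite families,
$$\Big|\sum_kf_k(x_k)\Big|\le g(E)\,\omega(f)\,\E\Big\|\sum_k\epsilon_kx_k\Big\|.$$
Khinchin's inequality gives $g(L_1)\le2$, and clearly $g(E\oplus_1F)\le\max(g(E),g(F))$. By the Hahn--Banach theorem, for each family $f$ there is $G:E\to L_\infty(\{-1,1\}^m)$ with
\begin{equation}\label{HB}
\|G\|\le g(E)\omega(f),\qquad\E(\epsilon_k\,Gx)=f_k(x).
\end{equation}
For $0\le t\le1$ let $T_t$ multiply the Walsh functions of degree $j$ by $t^j$. It is the convolution with a probability measure.

Lemma \ref{lift} and Lemma \ref{noise}(i) are forms of Pisier's lifting, extension and factorization arguments [P2], [P3]. The quotient in Lemma \ref{lift}(ii) goes back to Kisliakov. We give the proofs because the dependence on the constants matters.

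\begin{lemma}\label{lift}
(i) Let $S$ be a subspace of $B$ which is $D$-isomorphic to a Hilbert space. Then every Rademacher sum in $B/S$ lifts to a Rademacher sum in $B$ whose $L_1$-norm is at most $\Lambda=CD^{1/4}$ times larger. In particular, $g(B/S)\le\Lambda g(B)$.\\
(ii) Suppose moreover that $B=L_1$, that $\kappa\ge\max(g(E),4\Lambda)$, and that $u:S\to E$ has norm at most $(2+2\Lambda)^{-1}$. Then
$$E'=(E\oplus_1L_1)/\{(-us,s):s\in S\}$$
contains $E$ isometrically, and $g(E')\le\kappa$.
\end{lemma}

\begin{proof}
(i) Choose $a_0,\dots,a_4$ with $\sum_ia_i(i/4)^j=\delta_{j1}$ for $0\le j\le4$, and put $W=t^{-1}\sum_ia_iT_{it/4}$. Then $W$ fixes Rademacher sums and has norm at most $C/t$ on $L_2(B)$. Also $\|W-\Rad\|\le CDt^4$ on $L_2(S)$. Let $b$ be a pointwise norm preserving lifting of the given sum. Then $b'=\Rad b$ is a lifting as well, so $b-b'$ takes values in $S$. From $b'=Wb-(W-\Rad)(b-b')$ we get
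$$\|b'\|_2\le Ct^{-1}\|b\|_2+CDt^4(\|b\|_2+\|b'\|_2).$$
Take $t=(2CD)^{-1/4}$ and apply Kahane's inequality in $B/S$.

(ii) The embedding is isometric since $\|u\|\le1$. Lift a Rademacher sum $\sum\epsilon_kx_k$ in $E'$ pointwise, with the same norm, to a function $(a,b)$. Modulo $S$, the function $b$ is a Rademacher sum. Let $b'$ be its lifting from (i), and put $a'=a+u(b-b')$. Then $(a',b')$ represents the same function in $E'$, so $a'$ is a Rademacher sum in $E$. If $\omega(f)\le1$, then
\begin{align*}
\Big|\sum f_k(x_k)\Big|&\le\kappa\|a'\|_1+2\|b'\|_1\le\kappa\|a\|_1+(\kappa/2+2\Lambda)\|b\|_1\\
&\le\kappa\,\E\Big\|\sum\epsilon_kx_k\Big\|.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{noise}
Let $g(E),g(F)\le\kappa$, where $\kappa\ge1$.\\
(i) If $f_k\in E^*$, $h_k\in F^*$ and $\omega(f),\omega(h)\le1$, then $\sum f_k\otimes h_k$ has projective norm at most $8\kappa^4$ in $E^*\otimes F^*$.\\
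(ii) If $q$ is a Hilbertian seminorm on $E$ with $q\le r\|\cdot\|$, $r>0$, then there is $N:E\to L_\infty$ with $\|N\|\le4\kappa r$ such that
$$\E Nx=0,\qquad q(x)+\|Nx\|_2\le C\kappa^2\|Nx\|_1,\qquad x\in E.$$
\end{lemma}

\begin{proof}
(i) Let $M$ be the supremum of these projective norms. It is finite, since the spaces are finite-dimensional. Let $G,H$ correspond to $f,h$ as in \eqref{HB}. The form $t^{-1}\E(Gx\cdot(T_t-T_0)Hy)$ has projective norm at most $2\kappa^2/t$. By Parseval's formula it differs from $\sum f_k(x)h_k(y)$ by $t\kappa^2\sum f_i'(x)h_i'(y)$, where $\omega(f'),\omega(h')\le1$. With $t=1/(2\kappa^2)$ we get $M\le4\kappa^4+M/2$.

(ii) We may take $r=1$. Choose a Hilbertian norm $q_0$ with $q\le q_0\le2\|\cdot\|$. Given a Hilbertian seminorm $q_{j-1}\le2^{2-j}\|\cdot\|$, write $q_{j-1}^2=\sum|f_k|^2$, take $G_j$ from \eqref{HB}, and put $q_j(x)=\|G_jx\|_2/(2\kappa)$. Then $\|G_j\|\le2^{2-j}\kappa$ and $q_j\le2^{1-j}\|\cdot\|$. By Khinchin's inequality in $L_4$ and duality, $q_{j-1}(x)\le C\|G_jx\|_{4/3}$.

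Choose $n\ge1$ with $q_n\le q_0$. Put $N=\sum_{j=1}^n\epsilon_j'G_j$ on a product of cubes, where the $\epsilon_j'$ are new independent signs. Since $L_{4/3}$ has cotype $2$,
$$q_0(x)^2+\|Nx\|_2^2\le C\kappa^2\sum_{j=0}^{n-1}q_j(x)^2\le C\kappa^2\|Nx\|_{4/3}^2\le C\kappa^2\|Nx\|_1\|Nx\|_2,$$
and the assertion follows.
\end{proof}

We also need a Kashin splitting with prescribed parts. The proof is the volume ratio argument of [ST].

\begin{lemma}\label{kashin}
Let $U,V$ be orthogonal subspaces of $L_2(\Omega)$, on each of which $\|\cdot\|_2\le D\|\cdot\|_1$, where $D\ge1$. Suppose that $|\Omega|\ge2\dim(U+V)+4$. Then there is a subspace $S$ with $U\subset S$, $V\subset S^\perp$, and $\|\cdot\|_2\le CD\|\cdot\|_1$ on both $S$ and $S^\perp$.
\end{lemma}

\begin{proof}
Let $M=(U+V)^\perp$, $n=\dim M$, and $\|m\|_*=\dist_{L_1}(m,U+V)\le\|m\|_2$ for $m\in M$. The unit ball of $L_1$ contains that of $L_2$ and has at most $2^{|\Omega|}$ times its volume. So it is covered by $C^{|\Omega|}$ translates of it. Its orthogonal projection onto $M$ is the unit ball of $\|\cdot\|_*$. Comparing volumes in polar coordinates, we see that the mean of $\|m\|_*^{-2n}$ over the Euclidean unit sphere of $M$ is at most $C^n$.

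Averaging over the unitary group, we find an orthogonal splitting $M=M_1\oplus M_2$, with $\dim M_i\le2n/3$, such that the corresponding means over the spheres of $M_1$ and $M_2$ are at most $2C^n$. If a unit vector $m\in M_i$ has $\|m\|_*=r$, then $\|\cdot\|_*\le2r$ on a cap of measure at least $(r/3)^{4n/3}$. Thus $(r/3)^{4n/3}(2r)^{-2n}\le2C^n$, and $r\ge1/C$.

Put $S=U+M_1$. For $s=u+m\in S$ we get $\|m\|_2\le C\|s\|_1$ and $\|u\|_2\le D(\|s\|_1+\|m\|_2)$. The same argument applies to $S^\perp=V+M_2$.
\end{proof}

\subsection{The extension step}
A {\it $\kappa$-pair} consists of two spaces $E,F$ with $g(E),g(F)\le\kappa$ and a bilinear form $\langle\cdot,\cdot\rangle$ on $E\times F$ of norm at most one, possibly degenerate. An {\it extension} is a $\kappa$-pair $(E',F')$ which contains $E$ and $F$ isometrically and whose form extends the given one. We call $x_1,\dots,x_m$ a {\it Euclidean system} if $|a|/20<\|\sum a_kx_k\|<|a|$ for $a\ne0$.

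\begin{proposition}\label{step}
There are absolute constants $\kappa\ge2$ and $\eta>0$ with the following property. Let $(E,F)$ be a $\kappa$-pair, and let $x_1,\dots,x_m\in E$ be a Euclidean system with span $E_0$. Let $f_1,\dots,f_m\in E^*$ vanish on $E_0$ and satisfy $\sum\|f_k\|^2\le1$. Then there are an extension $(E',F')$ and $y_1,\dots,y_m\in F'$ such that
$$\langle x,y_k\rangle=\eta^2f_k(x),\qquad x\in E,$$
and $\sum x_k\otimes y_k$ has projective norm at most one in $E'\otimes F'$.
\end{proposition}

\begin{proof}
The constants $C$ below do not depend on $\kappa$, which will be fixed during the proof. Put $\tau x=\sum f_k(x)x_k$. By Lemma \ref{lift}(i), $g(E/E_0)\le C\kappa$. Apply Lemma \ref{noise}(i) to $E/E_0$ and $F$, with $h_k=\langle x_k,\cdot\rangle$. Splitting the terms of a projective representation into small pieces of nearly equal size, we get $\Psi_0:E/E_0\to L_\infty(\Omega_0)$ and $\Phi_0:F\to L_\infty(\Omega_0)$, of norm at most $C\kappa^2$, such that $\E(\Psi_0x\,\Phi_0y)=\langle\tau x,y\rangle$.

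Next apply Lemma \ref{noise}(ii) to the seminorms $(\|\Psi_0x\|_2^2+\sum|f_k(x)|^2)^{1/2}$ on $E/E_0$ and $\|\Phi_0y\|_2$ on $F$. This gives maps $N_1$ and $N_2$ into $L_\infty(\Omega_1)$ and $L_\infty(\Omega_2)$. Let $\Omega=\Omega_0\times\Omega_1\times\Omega_2\times\Omega_3$, where the last factor only serves to make $\Omega$ large. Put $\Psi=\Psi_0+N_1$ and $\Phi=\Phi_0+N_2$, and regard $\Psi$ as a map on $E$ which vanishes on $E_0$. The added terms are independent and have mean zero. Hence
$$\E(\Psi x\,\Phi y)=\langle\tau x,y\rangle,\qquad\|N_1x\|_1\le2\|\Psi x\|_1,\qquad\|N_2y\|_1\le2\|\Phi y-h\|_1$$
for every function $h$ which does not depend on the variable in $\Omega_2$. So, with $D=C\kappa^3$, we have $\|\Psi\|,\|\Phi\|\le D$ and
\begin{equation}\label{khinchin}
\|\tau x\|+\|\Psi x\|_2\le D\|\Psi x\|_1,\qquad\|\Phi y\|_2\le D\|\Phi y-h\|_1.
\end{equation}

Let $U=\R(\Psi)$, let $P_U$ be the orthogonal projection onto $U$, and put $V=\{(I-P_U)\overline{\Phi y}:y\in F\}$. Here and below the bar denotes complex conjugation. The functions in $U$ do not depend on the variable in $\Omega_2$. So by \eqref{khinchin} we may apply Lemma \ref{kashin}, and we obtain a subspace $S$. Put $R=\overline{S^\perp}$. As subspaces of $L_1$, both $S$ and $R$ have lifting constant $\Lambda\le C\kappa^{3/4}$ in Lemma \ref{lift}. {\it We now fix $\kappa$ so large that $4C\kappa^{3/4}\le\kappa$.}

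Define $u:S\to E_0$ by $u\Psi x=\tau x$, and $u=0$ on $S\ominus U$. By \eqref{khinchin} it is well defined, and $\|us\|\le D\|s\|_2\le CD^2\|s\|_1$. Since $\overline{\Phi y}\in U+V$ is orthogonal to $S\ominus U$,
\begin{equation}\label{compatible}
\E(s\,\Phi y)=\langle us,y\rangle,\qquad\Psi us=0,\qquad s\in S,\ y\in F.
\end{equation}
Fix $\eta>0$ with $\eta D\le1$ and $\eta CD^2\le(2+\kappa)^{-1}$, and put
$$E'=(E\oplus_1L_1)/\{(-\eta us,s):s\in S\},\qquad F'=F\oplus_1(L_1/R).$$
By Lemma \ref{lift}, $g(E'),g(F')\le\kappa$. The form
$$\langle(x,b),(y,b')\rangle=\langle x,y\rangle+\eta\,\E(b\,\Phi y)+\eta\,\E(b'\,\Psi x)$$
has norm at most one on $(E\oplus_1L_1)\times(F\oplus_1L_1)$. By \eqref{compatible} and the inclusion $U\subset S$ it passes to the quotients. Thus $(E',F')$ is an extension.

Let $\{s_j\}$ be an orthonormal basis of $L_2$ made of bases of $S$ and $S^\perp$. The tensor
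$$\sum_js_j\otimes\overline{s_j}=|\Omega|\sum_{t\in\Omega}1_{\{t\}}\otimes1_{\{t\}}$$
has projective norm at most one in $L_1\otimes L_1$. Its image in $E'\otimes F'$ is $\eta\sum_{s_j\in S}us_j\otimes(\overline{s_j}+R)$. This lies in $E_0\otimes F'$, so it can be written as $\sum x_k\otimes y_k$. Finally, for $x\in E$,
$$\sum_k\langle x,y_k\rangle x_k=\eta^2\sum_{s_j\in S}\E(\overline{s_j}\,\Psi x)\,us_j=\eta^2u\Psi x=\eta^2\sum_kf_k(x)x_k,$$
which completes the proof.
\end{proof}

\subsection{The example}

\begin{proposition}\label{space}
There is a separable infinite-dimensional Banach space $\x$ on which every operator has the form $\lambda I+K$ with $K$ $2$-summing.
\end{proposition}

\begin{proof}
We build a chain of extensions $(E_n,F_n)$, $n\ge1$, starting from $(\C,\C)$, together with increasing countable dense sets $\mathcal D_n\subset E_n$. A {\it task} is a Euclidean system $x_1,\dots,x_m$, with span $E_0$, together with vectors $\xi_1,\dots,\xi_m$, all lying in some $\mathcal D_n$. By the usual enumeration we treat every task at some later step. At that step we choose $f_k$ vanishing on $E_0$, with $\sum\|f_k\|^2\le1$ and
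$$\sum_kf_k(\xi_k)=\Big(\sum_k\dist(\xi_k,E_0)^2\Big)^{1/2},$$
and we apply Proposition \ref{step}. After each step we also replace $E$ by $E\oplus_1\C$, extending the form by zero. Let $\x$ be the completion of $\bigcup E_n$. Every $y\in\bigcup F_n$ defines a functional on $\x$ of norm at most $\|y\|$.

Let $T\in\B(\x)$. For each task, the projective estimate gives $\|y_k\|\le20$ and $|\sum\langle Tx_k,y_k\rangle|\le\|T\|$. Hence
$$\eta^2\Big(\sum_k\dist(\xi_k,E_0)^2\Big)^{1/2}\le\|T\|+20\sum_k\|Tx_k-\xi_k\|.$$
By density, every Euclidean system in $\x$, with span $E_0$, satisfies
\begin{equation}\label{rigid}
\Big(\sum_k\dist(Tx_k,E_0)^2\Big)^{1/2}\le\eta^{-2}\|T\|,\qquad T\in\B(\x).
\end{equation}

Let $\lambda$ be a boundary point of the essential spectrum of $T$, and put $K=T-\lambda I$. Then $K$ is not bounded below on any closed subspace of finite codimension. So every such subspace contains infinite-dimensional subspaces on which $K$ has arbitrarily small norm [LT, 2.c.4].

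Let $x_1,\dots,x_m$ satisfy $\|\sum a_kx_k\|\le|a|$ for all $a$, and let $W$ be the span of all $x_k$ and $Kx_k$. Choose a closed subspace $W'$ of finite codimension with $\|v\|\le2\|v+v'\|$ for $v\in W$, $v'\in W'$. Then also $\|v'\|\le3\|v+v'\|$. Given $\varepsilon>0$, Dvoretzky's theorem provides $x_k'\in W'$ with $|a|\le\|\sum a_kx_k'\|\le2|a|$ and $\|Kx_k'\|<\varepsilon$. The vectors $(x_k+x_k')/4$ form a Euclidean system. Let $E_0$ be their span.

If $r=\|Kx_k-\sum_ia_i(x_i+x_i')\|$, then $\|Kx_k-\sum a_ix_i\|\le2r$ and $|a|\le3r$. Therefore $\|Kx_k\|\le5\dist(Kx_k,E_0)$. Applying \eqref{rigid} to $K$ we obtain
$$\Big(\sum_k\|Kx_k\|^2\Big)^{1/2}\le20\eta^{-2}\|K\|+5\varepsilon\sqrt m.$$
Letting $\varepsilon\to0$, we conclude that $K$ is $2$-summing.
\end{proof}

\begin{theorem}\label{example}
There is a separable infinite-dimensional Banach space on which every hypercyclic operator $T$ satisfies
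$$\sup_{n\ge1}n^{-r}\|T^n\|=\infty\qquad\text{for all }r>0.$$
In particular, no hypercyclic operator on this space is mean ergodic, or has bounded Ces\`aro means of some order, or satisfies a Kreiss-type condition $\|(T-\lambda I)^{-1}\|\le C(|\lambda|-1)^{-r}$, $1<|\lambda|<2$.
\end{theorem}

\begin{proof}
Combine Proposition \ref{space} with Theorem \ref{obstruction}. Each of the listed conditions implies that the powers are polynomially bounded.
\end{proof}

We end with the sharp quantitative form of the existence theorem of Ansari, Bernal-Gonz\'alez and Grivaux.

\begin{corollary}
Let $\{w_n\}$ be a nondecreasing sequence of positive numbers. The following are equivalent:\\
(i) every separable infinite-dimensional Banach space carries a mixing operator $T$ with $\|T^n\|=O(w_n)$;\\
(ii) $n^{-r}w_n\to\infty$ for every $r$.\\
If (i) is required only for spaces with the approximation property, or only for superreflexive spaces, then it is equivalent to $w_n\to\infty$.
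\end{corollary}

\begin{proof}
Proposition \ref{superpoly} shows that (ii) implies (i). For the converse, apply the last assertion of Theorem \ref{obstruction} on the space of Proposition \ref{space}. The final statement follows from Corollary \ref{AP}, since a hypercyclic operator is not power bounded.
\end{proof}

\medskip
{\bf References}
\medskip

[AAC] A. Abbar, L. Arnold and C. Coine, {\it On absolutely Ces\`aro bounded operators}, arXiv:2609.24601.

[AS] A. Aleman and L. Suciu, {\it On ergodic operator means in Banach spaces}, Integral Equations Operator Theory 85 (2016), 259--287.

[An] S. I. Ansari, {\it Existence of hypercyclic operators on topological vector spaces}, J. Funct. Anal. 148 (1997), 384--390.

[AH] S. A. Argyros and R. G. Haydon, {\it A hereditarily indecomposable $\mathcal L_\infty$-space that solves the scalar-plus-compact problem}, Acta Math. 206 (2011), 1--54.

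[Ba] C. Badea, {\it Hilbert space operators with prescribed power bounds and no non-trivial closed invariant subsets}, arXiv:2612.37598.

[BM] F. Bayart and \'E. Matheron, {\it Dynamics of Linear Operators}, Cambridge University Press, 2009.

[BBMP] T. Berm\'udez, A. Bonilla, V. M\"uller and A. Peris, {\it Ces\`aro bounded operators in Banach spaces}, J. Anal. Math. 140 (2020), 187--206.

[Be] L. Bernal-Gonz\'alez, {\it On hypercyclic operators on Banach spaces}, Proc. Amer. Math. Soc. 127 (1999), 1003--1010.

[BMP] J. Bonet, F. Mart\'inez-Gim\'enez and A. Peris, {\it A Banach space which admits no chaotic operator}, Bull. London Math. Soc. 33 (2001), 196--198.

[BK] A. B\"ottcher and Yu. I. Karlovich, {\it Carleson Curves, Muckenhoupt Weights, and Toeplitz Operators}, Birkh\"auser, 1997.

[DJT] J. Diestel, H. Jarchow and A. Tonge, {\it Absolutely Summing Operators}, Cambridge University Press, 1995.

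[Do] G. Dore, {\it $H^\infty$ functional calculus in real interpolation spaces}, Studia Math. 137 (1999), 161--167.

[DS] N. Dunford and J. T. Schwartz, {\it Linear Operators, Part II}, Interscience, 1963.

[F] V. Ferenczi, {\it A uniformly convex hereditarily indecomposable Banach space}, Israel J. Math. 102 (1997), 199--225.

[FT] T. Figiel and N. Tomczak-Jaegermann, {\it Projections onto Hilbertian subspaces of Banach spaces}, Israel J. Math. 33 (1979), 155--171.

[G] S. Grivaux, {\it Hypercyclic operators, mixing operators, and the bounded steps problem}, J. Operator Theory 54 (2005), 147--168.

[Ha] M. Haase, {\it The Functional Calculus for Sectorial Operators}, Birkh\"auser, 2006.

[He] D. A. Herrero, {\it Normal limits of nilpotent operators}, Indiana Univ. Math. J. 23 (1974), 1097--1108.

[JT] W. B. Johnson and L. Tzafriri, {\it On the local structure of subspaces of Banach lattices}, Israel J. Math. 20 (1975), 292--299.

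[KT] Y. Katznelson and L. Tzafriri, {\it On power bounded operators}, J. Funct. Anal. 68 (1986), 313--328.

[LL] Jian Li and Jie Li, {\it Power growth of mean-L-stable operators on Banach spaces}, arXiv:2608.09694.

[LT] J. Lindenstrauss and L. Tzafriri, {\it Classical Banach Spaces I}, Springer, 1977.

[MP] B. Maurey and G. Pisier, {\it S\'eries de variables al\'eatoires vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de Banach}, Studia Math. 58 (1976), 45--90.

[O] OpenAI, {\it The cotype--cotype conjecture under the approximation property}, preprint, September 2026, github.com/openai/math.

[P1] G. Pisier, {\it Holomorphic semi-groups and the geometry of Banach spaces}, Ann. of Math. 115 (1982), 375--392.

[P2] G. Pisier, {\it Counterexamples to a conjecture of Grothendieck}, Acta Math. 151 (1983), 181--208.

[P3] G. Pisier, {\it Factorization of Linear Operators and Geometry of Banach Spaces}, CBMS Regional Conference Series 60, Amer. Math. Soc., 1986.

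[Sh] S. Shkarin, {\it On the spectrum of frequently hypercyclic operators}, Proc. Amer. Math. Soc. 137 (2009), 123--134.

[ST] S. Szarek and N. Tomczak-Jaegermann, {\it On nearly Euclidean decomposition for some classes of Banach spaces}, Compositio Math. 40 (1980), 367--385.

[W] {\it Counterexamples for West decomposition, the Salinas and Lindenstrauss--Tzafriri problems, and some other questions on Banach spaces}, preprint, arXiv:2612.19979.

\end{document}
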